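\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{prob}{Problem}
\newtheorem{theoalpha}{Theorem}
\renewcommand{\thetheoalpha}{\Alph{theoalpha}}

\newcommand{\bN}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sL}{\mathsf L}
\newcommand{\vep}{\varepsilon}
\newcommand{\nbar}{\bar n}
\newcommand{\bb}{\bar\beta}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Umbel convexity and the modulus of property $(\beta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

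\begin{abstract}
Baudier and Gartland proved that a Banach space can be renormed with Rolewicz's property $(\beta)$ exactly when it is umbel $p$-convex for some $p$. We determine what umbel $p$-convexity means for each fixed $p\in(1,\infty)$. In every Banach space it amounts to $(\beta)$-renormability together with asymptotic lower $\ell_p$-estimates. In spaces of density less than $\aleph_\omega$, it holds if and only if every function that is $o(t^p)$ is dominated near $0$ by the $(\beta)$-modulus of an equivalent norm. This fails at density $\aleph_\omega$, where umbel $p$-convexity gives no bound on the power type of a renorming. Thus the renorming problem of Baudier and Gartland has a positive answer precisely for the densities below $\aleph_\omega$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Ribe program seeks to describe linear properties of Banach spaces by distances alone. For uniform convexity this was done in two stages. Bourgain \cite{Bou86} found a qualitative characterization in terms of binary trees. Lee, Naor and Peres \cite{LNP09} and Mendel and Naor \cite{MN13} then identified the exponent: Markov $p$-convexity corresponds to a modulus of convexity of power type $p$. In the asymptotic theory, uniform convexity is replaced by Rolewicz's property $(\beta)$. There the first stage was carried out by Baudier, Kalton and Lancien \cite{BKL10} for reflexive spaces, and by Baudier and Gartland \cite{BG} and Zhang \cite{Zha} in general. This article is about the second stage.

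Banach spaces will be real and infinite-dimensional. The \emph{$(\beta)$-modulus} of a norm is
\[
\bb(t)=1-\sup\Big\{\inf_n\Big\|\frac{z+x_n}2\Big\|\colon z,x_n\in B_X,\ \inf_{m\ne n}\norm{x_m-x_n}\ge t\Big\},\qquad 0<t\le1 .
\]
The norm has \emph{property $(\beta)$} if $\bb>0$, and \emph{property $(\beta_p)$} if $\bb(t)\ge ct^p$ for some $c>0$.

Let $[\bN]^{\le h}$ be the tree of increasing sequences of positive integers of length at most $h$. Following \cite{BG}, $X$ is \emph{umbel $p$-convex} if there is $\Pi$ such that for all $k\ge1$ and $f\colon[\bN]^{\le2^k}\to X$,
\begin{multline}\label{eq:umbel}
\sum_{s=1}^{k-1}\frac1{2^{k-1-s}}\sum_{t=1}^{2^{k-1-s}}
\inf_{\nbar\in[\bN]^{t2^{s+1}-2^s}}\inf_{\bar\delta\in[\bN]^{2^s}}\liminf_{j\to\infty}\inf_{\bar\eta\in[\bN]^{2^s-1}}
\frac{\norm{f(\nbar,\bar\delta)-f(\nbar,j,\bar\eta)}^p}{2^{sp}}\\
\le\frac{\Pi^p}{2^k}\sum_{i=1}^{2^k}\sup_{\nbar\in[\bN]^i}\norm{f(\nbar)-f(\nbar|_{i-1})}^p .
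\end{multline}
Here $\nbar|_i$ is the initial segment of length $i$, and all concatenations must be increasing. The weaker \emph{infrasup-umbel $p$-convexity} asks that
\begin{equation}\label{eq:infra}
\sum_{s=1}^{k-1}2^{-sp}\inf\norm{f(\nbar)-f(\nbar')}^p\le\Pi^p\,\mathrm{Lip}(f)^p,
\end{equation}
where the $s$-th infimum is over the pairs of vertices that are both at distance $2^s$ from their last common ancestor. The main theorem of \cite{BG} is the following.

\begin{theo}[\cite{BG}]\label{thm:BG}
A Banach space has an equivalent norm with property $(\beta)$ if and only if it is umbel $p$-convex for some $p\in(1,\infty)$.
\end{theo}

One implication keeps the exponent, since $(\beta_p)$ implies umbel $p$-convexity. The proof of the other gives no information on it. Some loss is unavoidable: as observed in \cite[Section 9]{BG}, a separable space of Kalton \cite{Kal13} is umbel $p$-convex and has no equivalent norm with $(\beta_p)$. Problem 2 of \cite{BG} asks whether an umbel $p$-convex space can be renormed with $(\beta_q)$ for every $q>p$.

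The published renormings do not reach this far. They start from a reflexive space whose norm is asymptotically uniformly convex (AUC) of power type $s$ and asymptotically uniformly smooth (AUS) of power type $r$, and they give $(\beta_q)$ with $q=r(s-1)/(r-1)$; see \cite{DKRRZ} and \cite[Section 4]{DKLR}. This exponent is unbounded as $r\to1$, while umbel $p$-convexity puts no lower bound on $r-1$.

Our first result identifies umbel $p$-convexity in linear terms, for each $p$ and in every Banach space. The asymptotic estimates in it are the usual ones for weakly null trees of finite height (Definition \ref{def:est}).

\begin{theoalpha}\label{thmA}
For a Banach space $X$ and $p\in(1,\infty)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is umbel $p$-convex.
\item $X$ is reflexive and infrasup-umbel $p$-convex.
\item $X$ has an equivalent norm with property $(\beta)$ and has asymptotic lower $\ell_p$-estimates.
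\item $X$ is reflexive, has asymptotic lower $\ell_p$-estimates, and has asymptotic upper $\ell_r$-estimates for some $r>1$.
\end{enumerate}
\end{theoalpha}

The main result is an exact quantitative form of Theorem \ref{thm:BG}.

\begin{theoalpha}\label{thmB}
For a Banach space $X$ of density less than $\aleph_\omega$ and $p\in(1,\infty)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is umbel $p$-convex.
\item There is $c>0$ such that for every $\vep\in(0,1)$ some norm $|\cdot|$ with $\frac12\norm\cdot\le|\cdot|\le\norm\cdot$ satisfies $\bb(t)\ge ct^p$ for all $t\in[\vep,1]$.
\item For every $\delta\colon(0,1]\to[0,\infty)$ with $\delta(t)=o(t^p)$ as $t\to0$, some equivalent norm satisfies $\bb(t)\ge\delta(t)$ for all sufficiently small $t$.
\end{enumerate}
In particular, such a space has an equivalent norm with $(\beta_q)$ for all $q>p$ as soon as it is umbel $p$-convex.
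\end{theoalpha}

By Kalton's example, $o(t^p)$ cannot be improved to a positive multiple of $t^p$. The bound on the density is also optimal.

\begin{theoalpha}\label{thmC}
For all $1<p\le q<\infty$ there is an umbel $p$-convex Banach space of density $\aleph_\omega$ that has no equivalent norm with $(\beta_q)$.
\end{theoalpha}

Theorem \ref{thmA} is proved in Section \ref{sec:linear}. The core of Theorem \ref{thmB} is a martingale inequality for commuting projections, proved in Section \ref{sec:proj}, in which the smoothness exponent $r$ affects only the constant. Its hypothesis is that every product of the projections equals a product of boundedly many of its factors. In Section \ref{sec:renorm} we produce such projections, without any approximation property, and construct the norms. Section \ref{sec:example} contains the example. The cardinal $\aleph_\omega$ enters both arguments through Kuratowski's free set theorem.

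\begin{theo}[\cite{Kur51}]\label{thm:Kur}
Let $n\ge1$. A set $\Gamma$ has cardinality at least $\aleph_n$ if and only if every map $\kappa$ from the $n$-element subsets to the finite subsets of $\Gamma$ admits an $(n+1)$-element set $H$ with $\gamma\notin\kappa(H\setminus\{\gamma\})$ for all $\gamma\in H$.
\end{theo}

\section{Umbel $p$-convexity and asymptotic lower $\ell_p$-estimates}\label{sec:linear}

We begin by fixing a form of the asymptotic estimates that suits nonseparable spaces. For a Lipschitz function $v\colon B_X^m\to\mathbb R$, put $v_m=v$ and
\[
v_{i-1}(x_1,\dots,x_{i-1})=\inf_V\sup_{x\in V\cap B_X}v_i(x_1,\dots,x_{i-1},x),
\]
where $V$ runs over the weak neighborhoods of $0$. Each $v_i$ is Lipschitz. We write $\val(v)$ for the number $v_0$.

\begin{defi}\label{def:est}
$X$ has \emph{asymptotic lower $\ell_p$-estimates}, respectively \emph{asymptotic upper $\ell_r$-estimates}, if there is $C$ such that for all $m$,
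\[
\val\Big(\big(\textstyle\sum_{i=1}^m\norm{x_i}^p\big)^{1/p}-C\norm{\sum_{i=1}^mx_i}\Big)\le0,
\]
respectively
\[
\val\Big(\norm{\textstyle\sum_{i=1}^mx_i}-C\big(\sum_{i=1}^m\norm{x_i}^r\big)^{1/r}\Big)\le0 .
\]
\end{defi}

These are isomorphic properties. They are estimates on the asymptotic structure of \cite{MMT95}, and the second defines the class $\mathsf A_r$ of \cite{CFL}. We shall use the following known result.

\begin{theo}[{\cite{BKL10}, \cite[Theorem 4.2 and Section 5]{DKLR}}]\label{thm:known}
The following are equivalent:
\begin{enumerate}[(a)]
\item $X$ has an equivalent norm with property $(\beta)$;
\item $X$ is reflexive and has an equivalent norm that is AUC, and AUS of some power type $r>1$;
\item $X$ is reflexive and the trees $[\bN]^{\le h}$ do not embed into $X$ with uniformly bounded distortion.
\end{enumerate}
\end{theo}

A space that is AUS of power type $r$ has asymptotic upper $\ell_r$-estimates; see \cite[Section 3]{CFL}.

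\begin{lemm}\label{lem:tree}
Suppose that a reflexive space $X$ fails asymptotic lower $\ell_p$-estimates, and let $\Lambda>0$. There are $a_1,\dots,a_m>0$ with $\sum a_i^p=\Lambda$ and vectors $x_u$, $u\in\bigcup_{i=1}^m\bN^i$, such that
\begin{enumerate}[(a)]
\item $x_{(u,n)}\to0$ weakly as $n\to\infty$, whenever $0\le|u|<m$;
\item $\norm{x_u}\ge a_{|u|}$ for all $u$, and $\norm{\sum_{i=1}^mx_{u|_i}}\le1$ for $u\in\bN^m$;
\item in some order, $(x_u)$ is a basic sequence with constant at most $2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $v$ be the first function in Definition \ref{def:est}, with $C=\Lambda^{1/p}$ and with $m$ such that $\val(v)>\eta>0$. If $v_{i-1}(x_1,\dots,x_{i-1})>\eta$, then $0$ is in the weak closure of $\{x\in B_X\colon v_i(x_1,\dots,x_{i-1},x)>\eta\}$. By the Eberlein--\v Smulian theorem, this set contains a weakly null sequence. We thus get a tree satisfying (a) with $v>\eta$ on every branch.

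Fix $\eta'<\eta/((C+1)m)$. By the usual pruning argument (see \cite[Section 2]{BL}), we may assume that $\norm{x_u}\in[a_{|u|},a_{|u|}+\eta')$ for some nonnegative multiples $a_i$ of $\eta'$. Delete the levels with $a_i=0$: at such a level, keep one successor of each node and discard its vector. Then $(\sum a_i^p)^{1/p}>C\norm{\sum_ix_{u|_i}}$ on every branch, and rescaling gives (b). Mazur's selection of basic sequences, carried out along an enumeration of the nodes that respects the tree order, gives (c) on a subtree.
\end{proof}

The map in the next proof is a dyadic variant of Bourgain's embedding \cite{Bou86}. It assigns one level of the weakly null tree to each scale.

\begin{prop}\label{prop:lower}
A reflexive infrasup-umbel $p$-convex space has asymptotic lower $\ell_p$-estimates.
\end{prop}

\begin{proof}
Otherwise take a tree from Lemma \ref{lem:tree}. Let $k=m+1$ and fix an injection $\iota\colon[\bN]^{\le2^k}\to\bN$. By a dyadic interval we mean a set of integers $(a2^s,(a+1)2^s]$ with $a,s\ge0$. For a vertex $\nbar$ of length $i\ge1$ and $1\le j\le m$, let $i_j$ be the first point of the dyadic interval of length $2^{m-j}$ that contains $i$. Put
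\[
u(\nbar)=\big(\iota(\nbar|_{i_1}),\dots,\iota(\nbar|_{i_m})\big),\qquad
f(\emptyset)=0,\qquad f(\nbar)=f(\nbar|_{i-1})+\sum_{j=1}^mx_{u(\nbar)|_j}.
\]
By (b), $f$ is $1$-Lipschitz.

Let $1\le s\le m$ and $j=m+1-s$. Suppose that $\nbar,\nbar'$ have length $a+2^s$ and that their last common ancestor has length $a$. Choose a dyadic interval $J\subset(a,a+2^s]$ of length $2^{s-1}=2^{m-j}$. The node $w=u(\nbar|_i)|_j$ is the same for all $i\in J$, so $x_w$ has coefficient at least $2^{s-1}$ in $f(\nbar)$. The last entry of $w$ codes $\nbar|_{\min J}$, which is not an initial segment of $\nbar'$. So $x_w$ does not occur in $f(\nbar')$. By (c),
\[
\norm{f(\nbar)-f(\nbar')}\ge2^{s-1}a_j/4 .
\]
Now \eqref{eq:infra} gives $\Lambda\le(8\Pi)^p$, which is false for large $\Lambda$.
\end{proof}

For the converse we split a triangular array into dyadic rectangles, as in the Rademacher--Menshov and Christ--Kiselev arguments. The upper estimate serves only to sum a geometric series.

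\begin{prop}\label{prop:umbel}
Condition (iv) of Theorem \ref{thmA} implies umbel $p$-convexity.
\end{prop}

\begin{proof}
We may assume that $r\le p$ and that both estimates hold with constant $C$. Let $h=2^k$. We may also assume that the right-hand side of \eqref{eq:umbel} is finite, so that $f$ is bounded. All limits below are along a fixed free ultrafilter on $\bN$. For bounded $g\colon[\bN]^h\to X$ and $0\le a\le h$, set
\begin{gather*}
\tn g=\lim_{n_1}\cdots\lim_{n_h}\norm{g(\nbar)},\\
\sL_ag(\nbar)=\text{w-}\lim_{m_{a+1}}\cdots\text{w-}\lim_{m_h}g(n_1,\dots,n_a,m_{a+1},\dots,m_h).
\end{gather*}
Then $\sL_a\sL_b=\sL_{\min(a,b)}$ and $\tn{\sL_ag}\le\tn g$. For $I=(a,b]$, write $\Delta_I=\sL_b-\sL_a$.

A function in the range of $\Delta_I$ depends only on $n_1,\dots,n_b$. For fixed $n_1,\dots,n_a$, it tends weakly to $0$ along the product ultrafilter in the variables indexed by $I$. Hence, if $I_1<\dots<I_m$ and $g_j=\Delta_{I_j}g_j$ takes values in $B_X$, the iterated limit of $v(g_1,\dots,g_m)$ is at most $\val(v)$. By homogeneity, for all bounded $g_j=\Delta_{I_j}g_j$,
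\begin{equation}\label{eq:blocks}
C^{-1}\Big(\sum_j\tn{g_j}^p\Big)^{1/p}\le\tn{\textstyle\sum_jg_j}\le C\Big(\sum_j\tn{g_j}^r\Big)^{1/r}.
\end{equation}
Completing $(I_j)$ to a partition of $(0,h]$, we get $\sum_j\tn{\Delta_{I_j}g}^p\le(2C)^p\tn g^p$ for every $g$.

Let $f_i(\nbar)=f(\nbar|_i)$ and $d_i=f_i-f_{i-1}$. For a dyadic interval $J\subset(0,h]$, let $J^-$ and $J^+$ be its left and right halves, with $J^-=J^+=J$ if $|J|=1$. Put $b_J=\Delta_{J^-}\sum_{i\in J^+}d_i$. If $I=(a,b]$ is dyadic and $i\in I$, the intervals $J^-$ with $J\subset I$ and $i\in J^+$ partition $(a,i]$. Since $\sL_id_i=d_i$, it follows that
\[
D_I:=f_b-\sL_af_b=\sum_{J\subset I}b_J .
\]
The same partition property and H\"older's inequality give
\begin{equation}\label{eq:bJ}
\sum_J|J|^{1-p}\tn{b_J}^p\le\sum_{i=1}^h\sum_{J\colon i\in J^+}\tn{\Delta_{J^-}d_i}^p\le(2C)^p\sum_{i=1}^h\tn{d_i}^p .
\end{equation}
For $e\ge0$, let $D_{I,e}$ be the sum of the $b_J$ with $J\subset I$ and $|J|=2^{-e}|I|$. By \eqref{eq:blocks} and H\"older's inequality,
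\[
|I|^{1-p}\tn{D_{I,e}}^p\le C^p2^{-ep(1-1/r)}\sum_{J\subset I,\ |J|=2^{-e}|I|}|J|^{1-p}\tn{b_J}^p .
\]
Sum over $I$, use \eqref{eq:bJ}, and apply Minkowski's inequality to $D_I=\sum_eD_{I,e}$. This gives
\begin{equation}\label{eq:DI}
\sum_I|I|^{1-p}\tn{D_I}^p\le\Big(\frac{2C^2}{1-2^{1/r-1}}\Big)^p\sum_{i=1}^h\tn{d_i}^p .
\end{equation}

Consider the term $(s,t)$ of \eqref{eq:umbel}, and let $I=(a,b]=(t2^{s+1}-2^s,t2^{s+1}]$. For $\nbar\in[\bN]^a$ put $y=\sL_af_b(\nbar)$. Both
\[
\inf_{\bar\delta}\norm{f(\nbar,\bar\delta)-y}\quad\text{and}\quad\liminf_j\inf_{\bar\eta}\norm{f(\nbar,j,\bar\eta)-y}
\]
are at most the iterated limit of $\norm{f(\nbar,\bar m)-y}$ over $\bar m\in[\bN]^{2^s}$. The infimum of that limit over $\nbar$ is at most $\tn{D_I}$. So the term is at most $(2\tn{D_I}/|I|)^p$, and its weight is $2|I|/h$. Thus \eqref{eq:umbel} follows from \eqref{eq:DI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
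(i) implies (ii) by Theorem \ref{thm:BG}, since \eqref{eq:umbel} implies \eqref{eq:infra}. Under \eqref{eq:infra}, an embedding of $[\bN]^{\le2^k}$ has distortion at least $2(k-1)^{1/p}/\Pi$. So (ii) implies (iii) by Theorem \ref{thm:known} and Proposition \ref{prop:lower}. Theorem \ref{thm:known} and the remark after it show that (iii) implies (iv). Proposition \ref{prop:umbel} closes the cycle.
\end{proof}

\section{A martingale inequality for commuting projections}\label{sec:proj}

Let $1<r\le p<\infty$, with conjugate exponents $r'\ge p'$. Let $\cP$ be a set of commuting projections on a normed space $Y$ that contains $\Id$ and is closed under products. In our application $Y$ is finite-dimensional. Given $P_1,\dots,P_m\in\cP$, put
\[
\Delta_i=P_1\cdots P_{i-1}(\Id-P_i)\quad(i\le m),\qquad\Delta_{m+1}=P_1\cdots P_m .
\]
We say that $\cP$ satisfies \emph{$(p,r)$-estimates with constant $A$} if for all such choices and all $x\in Y$,
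\begin{equation}\label{eq:pr}
A^{-1}\Big(\sum_i\norm{\Delta_ix}^p\Big)^{1/p}\le\norm x\le A\Big(\sum_i\norm{\Delta_ix}^r\Big)^{1/r}.
\end{equation}
Then all the $\Delta_i$, and in particular all $P$ and $\Id-P$ with $P\in\cP$, have norm at most $A$. We say that $\cP$ has \emph{breadth at most $b$} if every product of members of $\cP$ equals the product of at most $b$ of its factors.

\begin{theo}\label{thm:mart}
Suppose that $\cP$ satisfies \eqref{eq:pr} and has breadth at most $b$. Let $\omega_1,\dots,\omega_K$ be independent and uniform in $\{0,1\}$, and let $(x_k)_{k\le K}$ be a $Y$-valued martingale for their filtration. Let $P_k\in\cP$ depend only on $\omega_1,\dots,\omega_{k-1}$, and put $Q_k=\Id-P_k$. If $\norm{Q_kx_k}\le\eta$ whenever $\omega_k=0$, then
\[
\Big(\sum_{k=1}^K\Ex\norm{Q_kx_k}^p\Big)^{1/p}\le C\big(\Ex\norm{x_K}^p\big)^{1/p}+A^2K^2\eta,
\]
where $C$ depends only on $p,r,A,b$.
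\end{theo}

\begin{proof}
Write $\Ex_k$ for the expectation given $\omega_1,\dots,\omega_k$, and set
\[
R_{k,l}=\prod_{k<i<l,\ \omega_i=0}P_i,\qquad R_k=R_{k,K+1},\qquad T_k(\theta)=\prod_{l>k}(\Id-\theta Q_l).
\]
Products like $T_k(\theta)$ are familiar from Pisier's work on holomorphic semigroups \cite{Pis82}. Call a random set of indices a $\theta$-set if it contains each index independently with probability $\theta$. Then $T_k(\theta)$ is the mean of $\prod_{l\in B,\,l>k}P_l$ over a $\theta$-set $B$.

We work on $Y^*$ and denote adjoints by the same letters. Dualizing \eqref{eq:pr} gives
\begin{equation}\label{eq:dual}
\sum_i\norm{\Delta_i\phi}^{r'}\le A^{2r'}\norm\phi^{r'},\qquad
\Big\|\sum_i\Delta_i\phi_i\Big\|\le A\Big(\sum_i\norm{\phi_i}^{p'}\Big)^{1/p'}.
\end{equation}

\emph{Step 1.} For every $\omega$, every $\theta\in(0,1)$ and all $\psi_k\in Y^*$,
\begin{equation}\label{eq:step1}
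\Big\|\sum_kQ_kT_k(\theta)\psi_k\Big\|\le A\theta^{-1/p}\Big(\sum_k\norm{\psi_k}^{p'}\Big)^{1/p'}.
\end{equation}
Indeed, the sum on the left is $\theta^{-1}$ times the mean, over a $\theta$-set $B$, of
\[
\sum_{k\in B}Q_k\prod_{l\in B,\,l>k}P_l\,\psi_k .
\]
Apply the second inequality in \eqref{eq:dual} with $B$ listed in decreasing order, and then Jensen's inequality.

\emph{Step 2.} If $\phi$ depends only on $\omega_1,\dots,\omega_k$ and $j\ge0$, then
\begin{equation}\label{eq:step2}
\Ex_k\sum_{k<l_1<\dots<l_j}\norm{Q_{l_1}\cdots Q_{l_j}R_k\phi}^{r'}\le A^{r'}(2A^{2r'})^j\norm\phi^{r'}.
\end{equation}
For $j=0$ this follows from $\norm{R_k}\le A$. For $l>k$, the functional $\phi_l=Q_lR_{k,l}\phi$ depends only on $\omega_1,\dots,\omega_{l-1}$. So the first inequality in \eqref{eq:dual} gives
\[
\Ex_k\sum_{l>k}\norm{\phi_l}^{r'}=2\,\Ex_k\sum_{l>k}(1-\omega_l)\norm{\phi_l}^{r'}\le2A^{2r'}\norm\phi^{r'}.
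\]
Since $Q_lR_k\phi=\omega_lR_l\phi_l$, the case $j$ follows from the case $j-1$, applied to $\phi_l$ at time $l=l_1$.

\emph{Step 3.} Let $U_{k,0}=\Id$ and $U_{k,m}=\prod_{i=1}^m(\Id-T_k(2^{-i}))$. We claim that for $\phi$ as in Step 2,
\begin{equation}\label{eq:step3}
\big(\Ex_k\norm{U_{k,m}R_k\phi}^{r'}\big)^{1/r'}\le c_m\norm\phi,\qquad c_m=\big(C_1(m+1)\big)^{m+1}2^{-m^2/(2r')},
\end{equation}
where $C_1=C_1(r,A,b)$. Let $m\ge1$ and fix $\omega$. Take independent $2^{-i}$-sets $B_i\subset(k,K]$ for $i\le m$. Then $U_{k,m}$ is the mean of $\prod_i(\Id-\prod_{l\in B_i}P_l)$.

By the breadth assumption and telescoping, the $i$-th factor is a sum of at most $b$ operators $PQ_l$ with $P\in\cP$ and $l\in B_i$. So the product maps $\psi$ to a functional of norm at most $Ab^m\max_{l_i\in B_i}\norm{Q_{l_1}\cdots Q_{l_m}\psi}$. Bounding the maximum by an $\ell_{r'}$-sum and averaging over the $B_i$, we get
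\[
\norm{U_{k,m}\psi}^{r'}\le(Ab^m)^{r'}2^{-m(m+1)/2}\sum_{l_1,\dots,l_m>k}\norm{Q_{l_1}\cdots Q_{l_m}\psi}^{r'}.
\]
The product $Q_{l_1}\cdots Q_{l_m}$ depends only on the set of its indices, and each set comes from at most $m^m$ tuples. Taking $\psi=R_k\phi$ and summing \eqref{eq:step2} over $j\le m$ proves \eqref{eq:step3}.

\emph{Step 4.} As $T_k(\theta)\to\Id$ when $\theta\to0$, we have $U_{k,m}\to0$ in norm. Hence
\[
\Id=\sum_{m\ge0}(U_{k,m}-U_{k,m+1})=\sum_{m\ge0}T_k(2^{-m-1})U_{k,m}.
\]
Let $(\phi_k)$ be any adapted sequence in $Y^*$. Apply \eqref{eq:step1} to $\psi_k=U_{k,m}R_k\phi_k$, and then use \eqref{eq:step3} and $p'\le r'$. We obtain
\[
\Big(\Ex\Big\|\sum_kQ_kR_k\phi_k\Big\|^{p'}\Big)^{1/p'}\le C\Big(\sum_k\Ex\norm{\phi_k}^{p'}\Big)^{1/p'},\qquad C=A\sum_{m\ge0}2^{(m+1)/p}c_m<\infty .
\]
By duality, $\sum_k\Ex\norm{\Ex_k(Q_kR_kx_K)}^p\le C^p\,\Ex\norm{x_K}^p$. Finally, $\Id-R_k=\sum_{l>k}(1-\omega_l)R_{k,l}Q_l$, and so
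\[
Q_kx_k-\Ex_k(Q_kR_kx_K)=\sum_{l>k}\Ex_k\big((1-\omega_l)Q_kR_{k,l}Q_lx_l\big).
\]
The right-hand side has norm at most $KA^2\eta$, and the theorem follows.
\end{proof}

\section{Renorming umbel $p$-convex spaces of density less than $\aleph_\omega$}\label{sec:renorm}

Up to and including Lemma \ref{lem:norm}, $X$ is an umbel $p$-convex space of density $\aleph_\nu$, where $\nu<\omega$. By Theorem \ref{thmA}, it is reflexive and satisfies both estimates of Definition \ref{def:est} for some $r\in(1,p]$.

Every reflexive space has a \emph{strong Markushevich basis}. This is due to Terenzi \cite{Ter94} in the separable case; see \cite[Section 5.1]{HMVZ} for the general case. Thus there is a biorthogonal system $(e_\gamma,e^*_\gamma)_{\gamma\in\Gamma}$ such that every $x\in X$ lies in the closed span of $\{e_\gamma\colon\gamma\in\supp x\}$, where $\supp x=\{\gamma\colon e^*_\gamma(x)\ne0\}$. We have $|\Gamma|=\aleph_\nu$, and on $B_X$ the weak topology is that of coordinatewise convergence.

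We view vectors as functions on $\Gamma$, and write $X_s$ for the span of $\{e_\gamma\colon\gamma\in s\}$. A \emph{set map} sends finite subsets of $\Gamma$ to finite subsets of $\Gamma$. The coordinate projections need not be uniformly bounded. The next two lemmas show that they behave well on vectors with suitable gaps in their supports, and that a small perturbation creates such gaps.

\begin{lemm}\label{lem:skip}
There is $A$ such that for every $m$ there is a set map $\Phi$ with the following property. If $x_0,\dots,x_m$ are finitely supported and each $x_i$, $i\ge1$, vanishes on $\Phi(\bigcup_{j<i}\supp x_j)$, then
\[
A^{-1}\Big(\sum_{i=0}^m\norm{x_i}^p\Big)^{1/p}\le\Big\|\sum_{i=0}^mx_i\Big\|\le A\Big(\sum_{i=0}^m\norm{x_i}^r\Big)^{1/r}.
\]
\end{lemm}

\begin{proof}
Let $C$ be a constant for both estimates, and let $\eta=1/(2(C+2)m)$. Fix a finite set $s$. Since $X_s$ is finite-dimensional and the $v_i$ are Lipschitz, there is a weak neighborhood $V$ of $0$ such that every $x\in V\cap B_X$ satisfies
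\[
v_i(y_1,\dots,y_{i-1},x)\le v_{i-1}(y_1,\dots,y_{i-1})+\eta,\qquad\norm{y+x}\ge\norm y-\eta
\]
for both functions $v$ of Definition \ref{def:est}, all $i\le m$, all $y_j\in B_{X_s}$ and all $y\in mB_{X_s}$. Choose $\Phi(s)$ so that the vectors of $B_X$ vanishing on it lie in $V$.

Normalize so that $\max\norm{x_i}=1$, and let $x=\sum x_i$. Then $\norm{x_0}\le\norm x+m\eta$ and
\[
\Big(\sum_{i\ge1}\norm{x_i}^p\Big)^{1/p}\le C\norm{x-x_0}+m\eta,\qquad
\norm{x-x_0}\le C\Big(\sum_{i\ge1}\norm{x_i}^r\Big)^{1/r}+m\eta .
\]
The normalization lets us absorb the errors, and $A=4C+2$ works.
\end{proof}

The second lemma is a version of the Johnson--Zippin technique of killing the overlap \cite{JZ72}. We need the perturbation to stay inside the support, so that gaps created earlier survive.

\begin{lemm}\label{lem:gap}
Assume that the norm of $X$ is AUC, and let $\vep\in(0,1)$. There are $J\in\bN$ and a set map $\Phi$ with the following property. Let $s_0\subset s_1\subset\cdots$ be finite sets with $\Phi(s_i)\subset s_{i+1}$, and let $x\in B_X$. For all but at most $J$ indices $i\ge1$, there is $y$ such that
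\[
\norm y\le\vep,\qquad\supp y\subset\supp x,\qquad y=x\text{ on }s_{i+1}\setminus s_i .
\]
\end{lemm}

\begin{proof}
Since the norm is AUC, there is $\delta\in(0,\frac12)$ such that $\limsup\norm{x_\alpha-x}<\vep$ whenever a net $(x_\alpha)$ in $B_X$ converges weakly to $x$ and $\norm x\ge1-2\delta$.

We claim that each finite $s$ lies in a finite set $\Phi(s)$ such that every $x\in X$ admits a vector $x'$, supported in $\Phi(s)\cap\supp x$, for which
\[
\text{(a) }\norm{x-x'}\le\vep\norm x\qquad\text{or}\qquad\text{(b) }x'=x\text{ on }s\text{ and }\norm{x'}\le(1-\delta)\norm x .
\]
Otherwise, for each finite $F\supset s$ choose a unit vector $x_F$ showing that $F$ cannot serve as $\Phi(s)$. A subnet converges weakly to some $x$. As the basis is strong, there is $x''$ with finite support contained in $\supp x$ that is as close to $x$ as we wish. Eventually $\supp x''\subset F\cap\supp x_F$. If $\norm x\ge1-2\delta$, then $x'=x''$ eventually satisfies (a) for $x_F$. If not, then
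\[
x'=x''+\sum_{\gamma\in s}e^*_\gamma(x_F-x'')e_\gamma
\]
eventually satisfies (b) for $x_F$. Both cases are contradictions, and the claim is proved.

Now let $i_1>i_2>\dots>i_l\ge1$ be exceptional indices of the same parity. We construct vectors $x^j$, $j\le l$, supported in $\supp x$, equal to $x$ on $s_{i_j+1}$, and of norm at most $(1-\delta)^{j-1}$. Start with $x^1=x$. Apply the claim to $x^j$ and $s_{i_j-1}$; the resulting $x'$ is supported in $s_{i_j}$. If (a) held, then $y=x^j-x'$ would show that $i_j$ is not exceptional. So (b) holds, and we may take $x^{j+1}=x'$ because $i_{j+1}+1\le i_j-1$. As $i_l$ is exceptional, $\vep<\norm{x^l}\le(1-\delta)^{l-1}$. This bounds $l$.
\end{proof}

A \emph{dyadic martingale of height $K$} is a family $(x_u)_{u\in\{0,1\}^{\le K}}$ with $x_u=(x_{u0}+x_{u1})/2$ for $|u|<K$.

\begin{prop}\label{prop:key}
There is $C_0$ such that for every $K$ there is a set map $\Psi$ for which every dyadic martingale of height $K$ of finitely supported vectors satisfies
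\[
\sum_{|u|<K}2^{-|u|}\dist\big(x_{u1},X_{\Psi(\supp x_{u0})}\big)^p\le C_0\,2^{-K}\sum_{|u|=K}\norm{x_u}^p .
\]
\end{prop}

\begin{proof}
The statement is invariant under renorming, so by Theorem \ref{thm:known} we may assume that the norm is AUC. Let $N=2^K$. The number $\vep\in(0,1/(2N))$ will be chosen at the end, independently of the martingale.

By Theorem \ref{thm:Kur}, there is a set map $\kappa$ such that every $(\nu+2)$-element set $H\subset\Gamma$ has a point $\gamma\in\kappa(H\setminus\{\gamma\})$. Choose a set map $\Phi$ that is monotone under inclusion and such that $\Phi(s)$ contains $s$, $\kappa(s)$, and the sets assigned to $s$ by Lemma \ref{lem:skip} (with $m=N$) and Lemma \ref{lem:gap}. Let $\Psi$ be the $(NJ+1)$-st iterate of $\Phi$.

Normalize the martingale so that $\max_{|u|=K}\norm{x_u}=\frac12$. We modify its $N$ leaf vectors, treating the $N-1$ nodes $u$ with $|u|<K$ one at a time. For the node $u$, apply Lemma \ref{lem:gap} to $s_i=\Phi^i(\supp x_{u0})$. Some $i\in[1,NJ+1]$ is exceptional for none of the current leaf vectors. Put $F_u=s_i$, and subtract from each leaf vector the corresponding $y$. The leaf vectors stay in $B_X$, and their supports can only shrink.

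At the end, averaging the leaves gives a martingale $(\tilde x_u)$ with $\norm{\tilde x_u-x_u}\le N\vep$. It is supported in a finite set $D$ that misses every $\Phi(F_u)\setminus F_u$. By monotonicity, every intersection $F$ of a nonempty family of the sets $F_u$ satisfies
\begin{equation}\label{eq:closed}
\Phi(F)\cap D\subset F .
\end{equation}
Let $\cP$ consist of the identity of $Y=X_D$ and the coordinate projections of $Y$ onto the spaces $X_{F\cap D}$, for all such $F$.

\emph{$\cP$ satisfies \eqref{eq:pr}.} The products $P_1\cdots P_i$ other than the identity correspond to a decreasing sequence of intersections $G_i$, taking at most $N-1$ values. So at most $N$ of the vectors $\Delta_ix$ are nonzero. By \eqref{eq:closed}, $\Delta_ix$ vanishes on $\Phi(G_i)$, while $\Delta_jx$ is supported in $G_i$ for $j>i$. Hence Lemma \ref{lem:skip} applies to the nonzero vectors $\Delta_ix$ in reverse order.

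\emph{$\cP$ has breadth at most $\nu+1$.} Suppose that no factor can be omitted from the product associated with $G_1,\dots,G_m$, where $m\ge\nu+2$. Pick $\gamma_i\in D\setminus G_i$ lying in $G_j$ for all $j\ne i$. These points are distinct. For some $i\le\nu+2$ we have
\[
\gamma_i\in\kappa(\{\gamma_j\colon j\le\nu+2,\ j\ne i\})\subset\Phi(G_i),
\]
which contradicts \eqref{eq:closed}.

Let $P_u\in\cP$ be associated with $F_u$, and let $Q_u=\Id-P_u$. The vector $\tilde x_{u0}-x_{u0}$ vanishes on $\Phi(F_u)\setminus F_u$, and its part outside $F_u$ is $Q_u\tilde x_{u0}$. So $\norm{Q_u\tilde x_{u0}}\le AN\vep$ by Lemma \ref{lem:skip}. Also $F_u\subset\Psi(\supp x_{u0})$, so
\[
\dist\big(x_{u1},X_{\Psi(\supp x_{u0})}\big)\le\norm{Q_u\tilde x_{u1}}+N\vep .
\]
Apply Theorem \ref{thm:mart} to $(\tilde x_u)$, with $P_k=P_{(\omega_1,\dots,\omega_{k-1})}$. Writing $M^p=2^{-K}\sum_{|u|=K}\norm{x_u}^p$, we find that the $p$-th root of the sum to be estimated is at most
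\[
2C(M+N\vep)+2A^3K^2N\vep+KN\vep .
\]
The constants $A$ and $C$ do not depend on $K$ or $\vep$, and $M\ge1/(2N)$. For small $\vep$ the bound is therefore at most $(2C+1)M$.
\end{proof}

We now pass from martingales to norms by Pisier's method \cite{Pis75}, with an extra averaging over the height.

\begin{lemm}\label{lem:norm}
There is $c>0$ such that for every $K$ there is a norm with $\frac12\norm\cdot^p\le|\cdot|_K^p\le\norm\cdot^p$ and the following property. If $z\in X$, $t>0$, and $(x_n)$ is bounded and $t$-separated for $\norm\cdot$, then for all large $n$,
\[
\Big|\frac{z+x_n}2\Big|_K^p+ct^p\le\Big(1+\frac1K\Big)\frac{|z|_K^p+|x_n|_K^p}2 .
\]
\end{lemm}

\begin{proof}
On finitely supported vectors define $g(z,x)=\dist(x,X_{\Psi(\supp z)})^p/(2C_0)$, $f_0=\norm\cdot^p$, and
\[
f_{k+1}(y)=\inf\Big\{\frac{f_k(z)+f_k(x)}2-g(z,x)\colon z+x=2y\Big\}.
\]
Taking $z=x=y$ shows that $f_{k+1}\le f_k$. Unfolding the recursion, $f_K(y)$ is the infimum of
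\[
2^{-K}\sum_{|u|=K}\norm{x_u}^p-\sum_{|u|<K}2^{-|u|}g(x_{u0},x_{u1})
\]
over the dyadic martingales starting at $y$. By Proposition \ref{prop:key}, $f_K\ge\frac12\norm\cdot^p$.

The function $f=\frac1K\sum_{k<K}f_k$ is even and $p$-homogeneous, and it lies between $\frac12\norm\cdot^p$ and $\norm\cdot^p$. It exceeds $\frac1K\sum_{k<K}f_{k+1}$ by at most $\norm\cdot^p/(2K)$. Therefore
\begin{equation}\label{eq:f}
f\Big(\frac{z+x}2\Big)+g(z,x)\le\Big(1+\frac1K\Big)\frac{f(z)+f(x)}2 .
\end{equation}
The convex envelope of $f$ is the $p$-th power of a norm $|\cdot|_K$, which extends to $X$ with the stated bounds.

Let $z$ be finitely supported and $\eta>0$. Write $z$ as a convex combination $\sum\lambda_iz_i$ with $\sum\lambda_if(z_i)\le|z|_K^p+\eta$. Let $G$ be the finite-dimensional space spanned by the $X_{\Psi(\supp z_i)}$. Given a convex combination $x=\sum\mu_jy_j$, average \eqref{eq:f} over the pairs $(z_i,y_j)$ with weights $\lambda_i\mu_j$. Since $\dist(\cdot,G)^p$ is convex, taking the infimum over such combinations gives
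\[
\Big|\frac{z+x}2\Big|_K^p+\frac{\dist(x,G)^p}{2C_0}\le\Big(1+\frac1K\Big)\frac{|z|_K^p+|x|_K^p}2+\eta .
\]
By continuity this holds for all $x\in X$. A bounded $t$-separated sequence satisfies $\dist(x_n,G)\ge t/3$ for large $n$. With $c=1/(4C_03^p)$, there is room to absorb $\eta$ and to approximate an arbitrary $z$ by a finitely supported vector.
\end{proof}

The converse implications rest on a standard estimate, valid in every Banach space.

\begin{lemm}\label{lem:conv}
Let $(x_u)$ satisfy condition (a) of Lemma \ref{lem:tree}, with $\norm{x_u}\ge a_{|u|}>0$ and with all branch sums of norm at most $\frac12$. Then $\sum_i\bb(a_i/2)\le\log2$.
\end{lemm}

\begin{proof}
Fix $x_\emptyset$ of norm $\frac12$. Let $S_u=\sum_{i=0}^{|u|}x_{u|_i}$ and $M_i=\sup_{|u|=i}\norm{S_u}$. By weak lower semicontinuity, $\frac12=M_0\le\dots\le M_m\le1$. If $|u|=i-1$, the sequence $(S_{(u,n)}/M_i)_n$ has an $a_i/2$-separated subsequence. Apply the definition of $\bb$ to its tails, with $z=S_u/M_i$. The midpoints converge weakly to $z$, so $M_{i-1}\le M_i(1-\bb(a_i/2))$. Hence $\prod_i(1-\bb(a_i/2))\ge\frac12$.
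\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Assume (i), and let $c$ be as in Lemma \ref{lem:norm}. If $1/K\le c\vep^p/2$, the norm $|\cdot|_K$ satisfies $\bb(t)\ge ct^p/(2p)$ for $t\ge\vep$. This proves (ii).

For (iii), choose $\vep_k\downarrow0$ such that $\delta(t)\le2^{-k}ct^p/(2p)$ for $t\le\vep_k$. Then choose $K_k$ with $2/K_k\le c\vep_{k+1}^p/2$, and put
\[
|x|^p=\sum_{k\ge1}2^{-k}|x|_{K_k}^p .
\]
On the unit ball of $|\cdot|$ we have $|\cdot|_{K_k}^p\le2$. Let $\vep_{k+1}\le t\le\vep_k$, and let $z$ and a $t$-separated sequence $(x_n)$ lie in this ball. Use Lemma \ref{lem:norm} for the $k$-th summand and convexity for the others. For large $n$ we get
\[
\Big|\frac{z+x_n}2\Big|^p\le1-2^{-k}\Big(ct^p-\frac2{K_k}\Big)\le1-2^{-k-1}ct^p .
\]
Thus $\bb(t)\ge2^{-k}ct^p/(2p)\ge\delta(t)$, which proves (iii).

Conversely, each of (ii) and (iii) gives an equivalent norm with $\bb(\frac12)>0$. By the main theorem of \cite{BL}, such a space has an equivalent norm with property $(\beta)$. In view of Theorem \ref{thmA}, it remains to prove asymptotic lower $\ell_p$-estimates. Suppose that they fail. Note that $a_i\le2$ in Lemma \ref{lem:tree}.

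Under (ii), take a tree from Lemma \ref{lem:tree}, divide it by $2$, and use the norm associated with $\vep=\min a_i/8$. Lemma \ref{lem:conv} gives $c\Lambda/8^p\le\log2$, which is false for large $\Lambda$.

Under (iii), take for each $k\ge2$ a tree from Lemma \ref{lem:tree} with $\sum_ia_{k,i}^p=k^{2p+1}$, and let $t_{k,i}=a_{k,i}/k^2$. If $t$ is one of these numbers, put $\delta(t)=t^p/k$, with $k$ least such that $t=t_{k,i}$ for some $i$. Put $\delta(t)=0$ otherwise. Each $k$ contributes finitely many points, so $\delta(t)=o(t^p)$. Let $|\cdot|$ be the norm given by (iii). For large $k$, the $k$-th tree divided by $k$ has branch sums of $|\cdot|$-norm at most $\frac12$, and its vectors at level $i$ have $|\cdot|$-norm at least $2t_{k,i}$. Since $t_{k,i}\le2/k^2$, Lemma \ref{lem:conv} gives, for large $k$,
\[
\log2\ge\sum_i\delta(t_{k,i})\ge\frac1k\sum_it_{k,i}^p=1,
\]
a contradiction. The last assertion of the theorem is (iii) with $\delta(t)=t^p/\log(e/t)$.
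\end{proof}

\section{A counterexample of density $\aleph_\omega$}\label{sec:example}

The space in Theorem \ref{thmC} will be an $\ell_p$-sum of Banach lattices $X_g$, $g\ge1$. Each $X_g$ carries a family of martingales indexed by labelings of a binary tree. For a given norm with $(\beta_q)$, Theorem \ref{thm:Kur} provides a labeling for which the mean $q$-th power of the norm grows at every step.

Fix $\lambda\in(2^{-1/q},1)$ and an integer $\rho\ge2$ with $\lambda^\rho\le\frac1{10}$. Let $g\ge1$ and $K=2^g$. We use Mandelbrot's fractal percolation. Retain each proper dyadic subinterval of $\{1,\dots,K\}$ independently with probability $\lambda$. Let $Z$ be the set of points $k$ such that all $g$ of these intervals containing $k$ are retained. Then $\Prob(k\in Z)=\lambda^g$, and $Z$ equals any given subset with positive probability.

\begin{lemm}\label{lem:perc}
Let $Z_1,\dots,Z_\rho$ be independent copies of $Z$. Let $N$ be the largest number of disjoint intervals each of which meets every $Z_l$. Then $\Ex\,2^N\le3$.
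\end{lemm}

\begin{proof}
Send an interval to the smallest dyadic interval containing it. This map is injective on a disjoint family, because an interval with more than one point contains the two middle points of its image. So $N\le N'$, where $N'$ counts the whole interval and the dyadic subintervals that are retained, together with all their proper dyadic ancestors, in all $\rho$ copies. The numbers $y_g=\Ex\,2^{N'}$ satisfy $y_0=2$ and $y_{g+1}=2(1-\lambda^\rho+\lambda^\rho y_g)^2$. As $2(1.2)^2<3$, induction gives $y_g\le3$.
\end{proof}

Let $V$ be the set of nonempty binary words of length at most $K$, and write $v\preceq t$ if $v$ is an initial segment of $t$. Let $|\Gamma|=\aleph_\omega$. For $\gamma\in\Gamma^V$, $Z\subset\{1,\dots,K\}$ and $t\in\{0,1\}^K$, put
\[
\sigma(\gamma,Z,t)=\{(v,\gamma_v)\colon v\in V,\ |v|\in Z,\ v\not\preceq t\}\subset V\times\Gamma .
\]
Let $\cS$ be the family of all these sets, and $\cS_\gamma$ the finite subfamily obtained from a given $\gamma$. Any sets $A_1,\dots,A_m\subset V\times\Gamma$ partition $\cS$ into the \emph{cells}
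\[
D_i=\{\sigma\colon\sigma\text{ meets }A_i\text{ and misses }A_1,\dots,A_{i-1}\},\qquad i\le m,
\]
and a remainder $D_{m+1}$. For finitely supported $\phi\colon\cS\to\mathbb R$, define
\begin{gather*}
\norm\phi_{(0)}=\sup_{\gamma,t}\Ex|\phi(\sigma(\gamma,Z,t))|,\qquad
\norm\phi_{(j+1)}^\rho=\sup_{m,A_1,\dots,A_m}\sum_{i=1}^m\norm{1_{D_i}\phi}_{(j)}^\rho,\\
\norm\phi_W^\rho=\sum_{j\ge0}2^{-j}\norm\phi_{(j)}^\rho .
\end{gather*}
Each $\norm\cdot_{(j)}$ is at most the $\ell_1$-norm. So $\norm\cdot_W$ is finite, and it is a lattice norm. By construction,
\begin{equation}\label{eq:W}
\sum_{i=1}^{m+1}\norm{1_{D_i}\phi}_W^\rho\le3\norm\phi_W^\rho .
\end{equation}

\begin{lemm}\label{lem:one}
For every $\gamma\in\Gamma^V$, $\norm{1_{\cS_\gamma}}_W^\rho\le6$.
\end{lemm}

\begin{proof}
Only the pairs $(v,\gamma_v)$ matter. We identify them with the words $v$ and write $\sigma(Z,t)$ for $\sigma(\gamma,Z,t)$.

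Consider a finite tree of subsets of $\cS_\gamma$ with root $\cS_\gamma$, in which the children of $D$ are $D\cap D_1,\dots,D\cap D_m$ for some sets $A_1,\dots,A_m$ depending on $D$. The number $\norm{1_{\cS_\gamma}}_{(j)}^\rho$ is the supremum, over such trees, of the sum of $\norm{1_D}_{(0)}^\rho$ over the nodes $D$ of depth $j$.

Given $Z_1,\dots,Z_\rho$, call $D$ \emph{good} if it has a \emph{witness}, meaning a word $t$ such that $\sigma(Z_l,t)\in D$ for all $l\le\rho$. If $\sigma(\gamma',Z,t)$ belongs to $\cS_\gamma$, then it equals $\sigma(Z,t)$. Therefore
\[
\norm{1_D}_{(0)}^\rho=\max_t\Prob\big(\sigma(Z,t)\in D\big)^\rho\le\Prob(D\text{ is good}).
\]
It is enough to show that at most $\binom{N+j}j$ nodes of depth $j$ are good. Indeed, Lemma \ref{lem:perc} then gives
\[
\norm{1_{\cS_\gamma}}_W^\rho\le\Ex\sum_{j\ge0}2^{-j}\binom{N+j}j=\Ex\,2^{N+1}\le6 .
\]

Put $B(\cS_\gamma)=\emptyset$ at the root, and $B(D\cap D_i)=B(D)\cup A_1\cup\dots\cup A_{i-1}$. Every member of $D$ misses $B(D)$. Let $B'(D)$ be the set of $v\in B(D)$ with $|v|\in\bigcup_lZ_l$. Every word of $B'(D)$ is an initial segment of every witness of $D$. Let $h(D)$ be the greatest length of a word in $B'(D)$, or $0$ if there is none. The function $h$ does not decrease from a node to a child, or from a child to a later one.

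Let $D'=D\cap D_i$ be a good child of $D$ and $D''$ a later good child, with witnesses $t'$ and $t''$. Since $B(D')\cup A_i\subset B(D'')$, the words $t'$ and $t''$ agree up to length $h(D')$. For each $l$, the set $\sigma(Z_l,t')$ contains some $v\in A_i$. Then $|v|\in Z_l$ and $v\not\preceq t'$. But $v\in B'(D'')$, so $v\preceq t''$. Hence $h(D')<|v|\le h(D'')$. We have shown that the interval $(h(D'),h(D'')]$ meets every $Z_l$.

The parent of a good node is good. So a good node of depth $j$ is reached by choosing the $e_1$-th good child of the root, then the $e_2$-th good child of that node, and so on. The preceding paragraph yields $\sum_i(e_i-1)$ disjoint intervals that meet every $Z_l$. Thus $\sum_i(e_i-1)\le N$, and there are $\binom{N+j}j$ such sequences $(e_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $[\phi]=\norm{\,|\phi|^{p'}}_W^{1/p'}$ be the $p'$-convexification of $\norm\cdot_W$. Let $X_g$ be the completion of the finitely supported functions on $\cS$ under
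\[
\norm x=\sup\{\langle\phi,x\rangle\colon[\phi]\le1\},
\]
and let $X=(\sum_gX_g)_{\ell_p}$. This space has density $\aleph_\omega$, and the unit vectors form a $1$-unconditional basis.

\emph{$X$ is umbel $p$-convex.} For disjointly supported $\phi_i$ we have $[\sum\phi_i]^{p'}\le\sum[\phi_i]^{p'}$. So disjointly supported vectors of $X$ satisfy $\norm{\sum x_i}^p\ge\sum\norm{x_i}^p$. Define $r\in(1,p)$ by $r'=\rho p'$. By \eqref{eq:W} and duality,
\begin{equation}\label{eq:up}
\norm x\le3\Big(\sum_{i=1}^{m+1}\norm{1_{D_i}x}^r\Big)^{1/r}\qquad(x\in X_g).
\end{equation}

For a finite set $s$ of coordinates $(g,\sigma)$, let $\Phi(s)$ consist of the coordinates $(g,\sigma')$ such that $g$ occurs in $s$ and $\sigma'\subset\bigcup_{(g,\sigma)\in s}\sigma$. This is a finite set containing $s$. Suppose that $x_1,\dots,x_m$ are finitely supported and that each $x_i$ vanishes on $\Phi(\bigcup_{j<i}\supp x_j)$. We claim that
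\[
\Big\|\sum_ix_i\Big\|\le3\Big(\sum_i\norm{x_i}^r\Big)^{1/r}.
\]
Since $r\le p$, Minkowski's inequality reduces this to nonzero vectors in a single $X_g$. Let $L_i$ be the union of the sets $\sigma$ in the supports of $x_1,\dots,x_i$. For $i\ge2$, every $\sigma\in\supp x_i$ lies in $L_i$ and meets $L_i\setminus L_{i-1}$. So the claim is \eqref{eq:up} for the sets $L_m\setminus L_{m-1},\dots,L_2\setminus L_1$, in this order.

It follows that every normalized sequence with finite disjoint supports has a subsequence with a lower $\ell_p$-estimate and an upper $\ell_r$-estimate. By James's theorem on unconditional bases \cite{Jam50}, each countable part of the basis spans a reflexive space, so $X$ is reflexive. Moreover, a vector in a small weak neighborhood of $0$ is close in norm to a finitely supported vector vanishing on a prescribed finite set. Hence $X$ satisfies both estimates of Definition \ref{def:est}, and Theorem \ref{thmA} applies.

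\emph{$X$ has no equivalent norm with $(\beta_q)$.} Suppose that $|\cdot|$ is such a norm, with $\norm\cdot\le|\cdot|\le\Lambda\norm\cdot$. The $q$-umbel inequality of \cite[Section 2]{BG} provides $c>0$ such that
\[
\inf_n\Big|\frac{z+x_n}2\Big|^q+2c\inf_m\liminf_n|x_m-x_n|^q\le\frac12|z|^q+\frac12\sup_n|x_n|^q
\]
for all $z$ and $(x_n)$. Apply this to the tails of subsequences along which $|x_n|$ and $|z+x_n|$ converge. We find that a bounded $\tau$-separated sequence, $\tau>0$, satisfies
\begin{equation}\label{eq:cof}
\Big|\frac{z+x_n}2\Big|^q+c\tau^q\le\frac{|z|^q+|x_n|^q}2\quad\text{for all but finitely many }n .
\end{equation}

For $\gamma\in\Gamma^V$, let $(x_u(\gamma))$ be the dyadic martingale in $X_g$ with leaves
\[
x_t(\gamma)=\Ex\,e_{\sigma(\gamma,Z,t)},\qquad t\in\{0,1\}^K .
\]
It lies in $B_X$, because $\Ex|\phi(\sigma(\gamma,Z,t))|\le\norm{\,|\phi|^{p'}}_{(0)}^{1/p'}\le[\phi]$.

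Fix $u$ with $|u|<K$, and vary only the label $\gamma_{u0}$. The vector $x_{u0}(\gamma)$ does not change. Let $\phi$ be the indicator of $\{\sigma\in\cS_\gamma\colon(u0,\gamma_{u0})\in\sigma\}$. By Lemma \ref{lem:one}, $[\phi]\le6$. Moreover,
\[
\langle\phi,x_{u1}(\gamma)\rangle=\Prob(|u|+1\in Z)=\lambda^g,\qquad
\langle\phi,x_{u1}(\gamma')\rangle=0\quad\text{if }\gamma'_{u0}\ne\gamma_{u0}.
\]
So the vectors $x_{u1}(\gamma)$ form a $\tau$-separated family, with $\tau=\lambda^g/6$. By \eqref{eq:cof}, once the other labels are fixed, the inequality
\begin{equation}\label{eq:gain}
|x_u(\gamma)|^q+c\tau^q\le\tfrac12|x_{u0}(\gamma)|^q+\tfrac12|x_{u1}(\gamma)|^q
\end{equation}
fails for only finitely many values of $\gamma_{u0}$.

For $s\subset\Gamma$ with $|V|-1$ elements, let $\kappa(s)$ be the set of all these exceptional values, over all $u$ and all choices of the other labels in $s$. This set is finite. Theorem \ref{thm:Kur} gives a set $H$ with $|V|$ elements such that $\xi\notin\kappa(H\setminus\{\xi\})$ for all $\xi\in H$. If $\gamma\colon V\to H$ is a bijection, then \eqref{eq:gain} holds at every node $u$. Summing with the weights $2^{-|u|}$ gives $cK\tau^q\le\Lambda^q$, that is,
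\[
c\,(2\lambda^q)^g\le(6\Lambda)^q .
\]
Since $2\lambda^q>1$, this is false for large $g$.
\end{proof}

\section{Concluding remarks and an open problem}

Theorem \ref{thmA} shows that an umbel $p$-convex Banach space is umbel $q$-convex for every $q>p$. It also shows that the inequalities \eqref{eq:umbel} and \eqref{eq:infra} define the same class of reflexive spaces for each $p$. Condition (ii) of Theorem \ref{thmB} is modeled on the characterization of the class $\mathsf A_r$ by Causey, Fovelle and Lancien \cite{CFL}, which uses uniformly equivalent norms that are smooth of power type $r$ above a prescribed scale.

Problem 1 of \cite{BG} asks for a metric characterization of the spaces that can be renormed with $(\beta_q)$, for a given $q$. We do not solve it here, but our results restrict the form of a solution valid for all Banach spaces. Take $1<p<q$ and let $X$ be as in Theorem \ref{thmC}. By Theorem \ref{thmB}, every subspace of $X$ of density less than $\aleph_\omega$ has an equivalent norm with $(\beta_q)$, although $X$ has none. An inequality such as \eqref{eq:umbel}, which concerns maps on countable metric spaces, holds in a Banach space as soon as it holds in every separable subspace. So no inequality of that kind characterizes $(\beta_q)$-renormability in general. The remaining question is whether any metric property does.

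\begin{prob}
Suppose that a nonseparable Banach space admits a bi-Lipschitz embedding into a Banach space with $(\beta_q)$. Does it have an equivalent norm with $(\beta_q)$?
\end{prob}

\begin{thebibliography}{DKRRZ13}

\bibitem[BG24]{BG} F.~Baudier and C.~Gartland, \emph{Umbel convexity and the geometry of trees}, Adv. Math. 438 (2024); arXiv:2103.16011.

\bibitem[BKL10]{BKL10} F.~Baudier, N.~J.~Kalton and G.~Lancien, \emph{A new metric invariant for Banach spaces}, Studia Math. 199 (2010), 73--94.

\bibitem[BL24]{BL} F.~Baudier and G.~Lancien, \emph{An asymptotic analog of a local-to-global phenomenon for uniformly convex renormings}, arXiv:2401.17465.

\bibitem[Bou86]{Bou86} J.~Bourgain, \emph{The metrical interpretation of superreflexivity in Banach spaces}, Israel J. Math. 56 (1986), 222--230.

\bibitem[CFL21]{CFL} R.~M.~Causey, A.~Fovelle and G.~Lancien, \emph{Asymptotic smoothness in Banach spaces, three space properties and applications}, arXiv:2110.06710.

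\bibitem[DKLR17]{DKLR} S.~J.~Dilworth, D.~Kutzarova, G.~Lancien and N.~L.~Randrianarivony, \emph{Equivalent norms with the property $(\beta)$ of Rolewicz}, RACSAM 111 (2017); arXiv:1506.07978.

\bibitem[DKRRZ13]{DKRRZ} S.~J.~Dilworth, D.~Kutzarova, N.~L.~Randrianarivony, J.~P.~Revalski and N.~V.~Zhivkov, \emph{Compactly uniformly convex spaces and property $(\beta)$ of Rolewicz}, J. Math. Anal. Appl. 402 (2013), 297--307.

\bibitem[HMVZ08]{HMVZ} P.~H\'ajek, V.~Montesinos, J.~Vanderwerff and V.~Zizler, \emph{Biorthogonal systems in Banach spaces}, Springer, 2008.

\bibitem[Jam50]{Jam50} R.~C.~James, \emph{Bases and reflexivity of Banach spaces}, Ann. of Math. 52 (1950), 518--527.

\bibitem[JZ72]{JZ72} W.~B.~Johnson and M.~Zippin, \emph{On subspaces of quotients of $(\sum G_n)_{\ell_p}$ and $(\sum G_n)_{c_0}$}, Israel J. Math. 13 (1972), 311--316.

\bibitem[Kal13]{Kal13} N.~J.~Kalton, \emph{Examples of uniformly homeomorphic Banach spaces}, Israel J. Math. 194 (2013), 151--182.

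\bibitem[Kur51]{Kur51} C.~Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951), 14--17.

\bibitem[LNP09]{LNP09} J.~R.~Lee, A.~Naor and Y.~Peres, \emph{Trees and Markov convexity}, Geom. Funct. Anal. 18 (2009), 1609--1659.

\bibitem[MMT95]{MMT95} B.~Maurey, V.~D.~Milman and N.~Tomczak-Jaegermann, \emph{Asymptotic infinite-dimensional theory of Banach spaces}, Oper. Theory Adv. Appl. 77 (1995), 149--175.

\bibitem[MN13]{MN13} M.~Mendel and A.~Naor, \emph{Markov convexity and local rigidity of distorted metrics}, J. Eur. Math. Soc. 15 (2013), 287--337.

\bibitem[Pis75]{Pis75} G.~Pisier, \emph{Martingales with values in uniformly convex spaces}, Israel J. Math. 20 (1975), 326--350.

\bibitem[Pis82]{Pis82} G.~Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. 115 (1982), 375--392.

\bibitem[Ter94]{Ter94} P.~Terenzi, \emph{Every separable Banach space has a bounded strong norming biorthogonal sequence which is a Steinitz basis}, Studia Math. 111 (1994), 207--222.

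\bibitem[Zha21]{Zha} S.~Zhang, \emph{A submetric characterization of Rolewicz's property $(\beta)$}, arXiv:2101.08707.

\end{thebibliography}

\end{document}
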